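% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title
A short proof of P\'al's theorem on solvable points of genus one curves
\endtitle
\rightheadtext{P\'al's theorem on solvable points}
\date
\enddate
\abstract
P\'al proved that over a complete discretely valued field with perfect residue field of characteristic $p>0$, a genus one curve carrying a divisor of $p$-power degree has a solvable point. We give a short elementary proof, which does not need the residue field to be perfect. In the essential case the point is the unique zero, in a residue disc, of a weighted average of local parameters. The weights are found by extracting roots of norms. No finite flat group schemes, cohomology or ramification theory are used.
\endabstract
\subjclass 14G05, 11G07\endsubjclass
\endtopmatter
\document

\heading 1. Introduction
\endheading

Given a field $F$, take its perfection and form the composite of all finite Galois extensions of the latter which have solvable Galois group. The resulting field is denoted by $F^{sol}$. As in [9], the $F^{sol}$-valued points of a variety over $F$ are called its solvable points. The purpose of this note is to give a simple proof of the following

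\proclaim{Theorem 1.1} Let $F$ be a complete discretely valued field of residue characteristic $p>0$, and let $C$ be a smooth, projective, geometrically irreducible curve of genus one over $F$. If $C$ carries a divisor of degree $p^k$ for some $k\geq0$, then $C(F^{sol})$ is non-empty.
\endproclaim

For perfect residue fields this is the main theorem of P\'al's paper [9], which repairs an argument of [8]. It is a case of his conjecture that genus one curves always have solvable points. Another case, that of everywhere locally soluble curves over $\Bbb Q$ with semi-stable Jacobian, is due to \c{C}iperiani and Wiles [2]. The proof in [9] uses the semi-stable reduction theorem and Dickson's theorem to make the $p$-torsion of the Jacobian unramified. It then computes the flat cohomology of this group scheme by means of the Oort--Tate classification and a theorem of Roberts, and it relies on [8] for several further steps. From that proof we keep only the idea of separating cases according to the Galois action on the $p$-torsion. The rest is replaced by an averaging argument based on the following

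\proclaim{Proposition 1.2} Let $F$ be as in Theorem 1.1 and let $L$ be a finite Galois extension of $K=F^{sol}$. For every real number $r>1$ there is an $a\in L$ with $\text{\rm Tr}_{L|K}(a)=1$ and $|a|\leq r$.
\endproclaim

Statements of this kind are well known in the theory of deeply ramified fields; see Tate [11], Coates and Greenberg [3], and Section 6.6 of [5]. They are normally proved through ramification groups, differents or modules of differentials. Coates and Greenberg deduce from them, by successive approximation, that formal groups have no higher cohomology over deeply ramified extensions of a $p$-adic field. This is the closest earlier work to ours: Proposition 3.3 below is a version of their theorem for the first cohomology of the formal group of an elliptic curve. Our point is that over $F^{sol}$ none of this theory is needed. Proposition 1.2 follows in a few lines from the fact that $F^{sol}$ is closed under radicals, and a single application of the Weierstrass preparation theorem then yields the rational point.

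Two further debts should be recorded. The inequality of Lemma 2.2 is known for deeply ramified fields (Temkin [12], Proposition 3.1.7), and our proof of it adapts the device, used by Ax [1] in characteristic $p$, of approximating an element by a root of its norm. The plan of descending an open disc by finding a Galois-invariant coordinate on it was carried out for tamely ramified extensions by Ducros [4]. None of the results mentioned so far is used in our proofs. Besides Galois theory and the basic theory of elliptic curves, we only use the textbook facts listed in 3.1 and 3.2.

The note is arranged as follows. Proposition 1.2 is proved in the second section. In the third section we show that every Galois-invariant residue disc on a genus one curve contains a solvable point. In the last section we show that either there is such a disc or the existence of a solvable point is immediate, and so prove Theorem 1.1.

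\heading 2. Elements of trace one over the solvable closure
\endheading

\definition{Notation 2.1} From now on $F$ and $p$ are as in Theorem 1.1. Fix an algebraic closure $\overline F$ of $F$. The absolute value of $F$ has a unique extension $|\cdot|$ to $\overline F$; let $\Cal O$ be its valuation ring and $\frak m$ the maximal ideal of $\Cal O$. Put $K=F^{sol}$ and $\Gamma=\text{Gal}(\overline F|K)$. The group $\Gamma$ preserves $|\cdot|$, and its fixed field is $K$ because $K$ is perfect. A tower of finite solvable Galois extensions has solvable Galois closure, and therefore:
$$\text{every continuous homomorphism from $\Gamma$ to a finite solvable group is trivial.}\tag2.1.1$$
In particular $T^n-c$ splits into linear factors over $K$ for all $n\geq1$ and $c\in K$. For $x\in\overline F$ put $\Delta(x)=\max_{\tau\in\Gamma}|\tau x-x|$.
\enddefinition

\proclaim{Lemma 2.2} For every $x\in\overline F$ we have $\inf_{b\in K}|x-b|\leq\Delta(x)$.
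\endproclaim
\definition{Proof} Let $\delta$ be the infimum; we may assume that $\delta>0$. Let $n=[K(x):K]$. Take any $b\in K$, put $y=x-b$, and let $y_1,\ldots,y_n$ be the conjugates of $y$ over $K$. Their product $N$ lies in $K$. As $|y_i|=|y|$ and $|y-y_i|\leq\Delta(x)$, the identity
$$y^n-N=\sum_{i=1}^ny_1\cdots y_{i-1}\,(y-y_i)\,y^{n-i}$$
shows that $|y^n-N|\leq\Delta(x)|y|^{n-1}$. On the other hand $T^n-N=\prod_{i=1}^n(T-b_i)$ with $b_i\in K$, and $|y-b_i|=|x-(b+b_i)|\geq\delta$ for every $i$. Hence
$$\delta^n\leq|y^n-N|\leq\Delta(x)\,|x-b|^{n-1}.$$
Taking the infimum over $b$ gives $\delta^n\leq\Delta(x)\delta^{n-1}$, that is, $\delta\leq\Delta(x)$.\qed
\enddefinition

\definition{Proof of Proposition 1.2} Let $G=\text{Gal}(L|K)$, let $e_1,\ldots,e_n$ be a basis of $L$ over $K$, and put $\rho=r^{1/n}>1$. Call a map $U:L\rightarrow L$ {\it elementary} if it has the form
$$U(w)=w+s(\tau w-w)\qquad(\tau\in G,\ s\in L,\ |s|\leq\rho).$$
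Such a map is $K$-linear and is the identity on $K$. Every $x\in L$ is sent into $K$ by some elementary map. This is clear if $x\in K$. Otherwise choose $\tau\in G$ with $|\tau x-x|=\Delta(x)>0$. By Lemma 2.2 there is a $b\in K$ with $|b-x|\leq\rho\Delta(x)$, and $s=(b-x)/(\tau x-x)$ gives $U(x)=b$.

Now choose elementary maps $U_1,\ldots,U_n$ in turn so that $U_i$ sends $U_{i-1}\cdots U_1(e_i)$ into $K$. Their composite $\Pi=U_n\cdots U_1$ sends every $e_i$ into $K$, since the later maps fix $K$. So $\Pi(L)\subseteq K$, and $\Pi(1)=1$. Multiplying out, we get
$$\Pi=\sum_{\sigma\in G}a_\sigma\,\sigma\qquad\text{with $a_\sigma\in L$ and $|a_\sigma|\leq\rho^n=r$.}$$
Let $a=a_1$ be the coefficient of the identity. For every $\tau\in G$ we have $\tau\Pi=\Pi$. The elements of $G$ are linearly independent over $L$, so we may compare the coefficients of $\tau$ to get $a_\tau=\tau(a)$. Therefore $\text{Tr}_{L|K}(a)=\Pi(1)=1$.\qed
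\enddefinition

\heading 3. Rational points in invariant residue discs
\endheading

\definition{Definition 3.1} Let $h\in\Cal O[[T]]$ be a power series whose coefficients all lie in one finite extension $F'$ of $F$. It converges at every point of $\frak m$. We say that $h$ has {\it Weierstrass degree} $d$ if its reduction modulo $\frak m$ is non-zero and vanishes to order exactly $d$ at $T=0$. By the Weierstrass preparation theorem (Theorem IV.9.2 of [6]) such an $h$ is the product of a unit of $(\Cal O\cap F')[[T]]$ and a monic polynomial congruent to $T^d$ modulo $\frak m$. Hence $h$ has exactly $d$ zeros in $\frak m$, counted with multiplicity.
\enddefinition

\definition{Notation 3.2} Let $E$ be an elliptic curve over $K$, given by an {\it integral} Weierstrass equation, that is, one with coefficients in $\Cal O\cap K$. Let $E_1\subset E(\overline F)$ be the set of points which reduce to the origin, and let $z=-x/y$ be the usual parameter there. The following facts are standard (see Sections IV.1 and IV.2 and Proposition VII.2.2 of [10], whose proofs apply to any integral equation and any residue field).
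\roster
\item"$(i)$" The set $E_1$ is a $\Gamma$-invariant subgroup, and $z:E_1\rightarrow\frak m$ is a $\Gamma$-equivariant bijection with $z(0)=0$.
\item"$(ii)$" For $R,S\in E_1$ we have $z(R+S)=\Phi(z(R),z(S))$, where the formal group law $\Phi$ is the expansion of the addition of $E$ in terms of $z$. Its coefficients are universal polynomials over $\Bbb Z$ in the coefficients of the equation, and $\Phi(T,0)=T$.
\item"$(iii)$" In the same way $z(pR)=[p](z(R))$ for $R\in E_1$, where $[p](T)=pT+\cdots$. The reduction of $[p](T)$ modulo $\frak m$ is the expansion at the origin of multiplication by $p$ on the group of non-singular points of the reduced cubic.
\endroster
If $C$ is a torsor under $E$ and $P,Q\in C(\overline F)$, then $Q-P$ denotes the point of $E(\overline F)$ which translates $P$ to $Q$. We call $P+E_1$ the {\it residue disc} of $P$.
\enddefinition

\proclaim{Proposition 3.3} Let $E$ be as above and let $C$ be a torsor under $E$ over $K$. Suppose that there is a $P\in C(\overline F)$ such that $P-\sigma P\in E_1$ for every $\sigma\in\Gamma$. Then $C(K)$ is non-empty.
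\endproclaim
\definition{Proof} By assumption the disc $D=P+E_1$ is $\Gamma$-invariant. Let $L|K$ be a finite Galois extension, with group $G$, over which $P$ is defined. For $\sigma\in G$ put $c_\sigma=z(P-\sigma P)\in\frak m$. By Proposition 1.2 there is an $a\in L$ of trace one such that $|a||c_\sigma|<1$ for all $\sigma\in G$. Define $f:D\rightarrow\overline F$ by
$$f(Q)=\sum_{\sigma\in G}\sigma(a)\,z(Q-\sigma P).$$
Reindexing the sum shows that $f(\tau Q)=\tau f(Q)$ for all $\tau\in\Gamma$, so $\Gamma$ permutes the zeros of $f$. It is therefore enough to show that $f$ has exactly one zero.

The map $Q\mapsto t=z(Q-P)$ is a bijection from $D$ onto $\frak m$, and $z(Q-\sigma P)=\Phi(t,c_\sigma)$. Since $\sum_\sigma\sigma(a)=1$, we have $f(Q)=h(t)$, where
$$h(T)=T+\sum_{\sigma\in G}\sigma(a)\bigl(\Phi(T,c_\sigma)-T\bigr).$$
The coefficients of $h$ lie in a finite extension of $F$. As $\Phi(T,0)=T$, those of $\Phi(T,c_\sigma)-T$ have absolute value at most $|c_\sigma|$. By the choice of $a$ we get that $h\in\Cal O[[T]]$ and $h\equiv T$ modulo $\frak m$. So $h$ has Weierstrass degree one, and hence exactly one zero in $\frak m$.\qed
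\enddefinition

\heading 4. Solvable points on curves with a divisor of $p$-power degree
\endheading

For an elliptic curve $E$ over $K$ we write $E[m]$ for the $m$-torsion subgroup of $E(\overline F)$.

\proclaim{Lemma 4.1} Let $E$ be an elliptic curve over $K$ such that $\Gamma$ acts non-trivially on $E[p]$. Then $E$ has an integral Weierstrass equation for which $E[p^k]\subseteq E_1$ for every $k$.
\endproclaim
\definition{Proof} By (2.1.1) the image of $\Gamma$ in $\text{Aut}(E[p])$ is not solvable. The dimension of $E[p]$ over $\Bbb F_p$ is at most two, and it is at most one if $F$ has characteristic $p$. The groups $GL_1(\Bbb F_p)$, $GL_2(\Bbb F_2)$, $GL_2(\Bbb F_3)$ and the stabiliser of a line in $GL_2(\Bbb F_p)$ are all solvable. Therefore $F$ has characteristic zero, $p\geq5$, and $E[p]$ is an irreducible $\Gamma$-module.

Write $E$ as $y^2=x^3+Ax+B$. Since $K$ contains $A^{1/4}$ and $B^{1/6}$, we may rescale $x$ and $y$ so that $\max(|A|,|B|)=1$. Then $x^3+Ax+B$ has no triple root modulo $\frak m$, so the reduced cubic is smooth or nodal. Its group of non-singular points over the algebraically closed field $\Cal O/\frak m$ is thus an elliptic curve or $\Bbb G_m$ (Proposition III.2.5 of [10]). On either group multiplication by $p$ is non-constant. So by 3.2$(iii)$ the series $[p](T)=pT+\cdots$ has a finite Weierstrass degree $d$, and $d\geq2$ as $p\in\frak m$.

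The zero of $[p](T)$ at $T=0$ is simple, since $p\neq0$ in $F$, so there is another zero in $\frak m$. Thus the submodule $E[p]\cap E_1$ is non-zero, and $E[p]\subseteq E_1$ by irreducibility. For every $c\in\frak m$ the series $[p](T)-c$ also has Weierstrass degree $d$, so $pE_1=E_1$. Hence if $R\in E(\overline F)$ and $pR\in E_1$, then $pR=pS$ for some $S\in E_1$, and $R\in S+E[p]\subseteq E_1$. The lemma follows by induction on $k$.\qed
\enddefinition

\definition{Proof of Theorem 1.1} Regard $C$ as a curve over $K$. It is a torsor under its Jacobian $E$, with $Q-P$ the class of the divisor $(Q)-(P)$. Put $q=p^k$ and let $\frak d$ be the given divisor of degree $q$. Choose $P_0\in C(\overline F)$. As multiplication by $q$ is surjective on $E(\overline F)$, there is an $R_0\in E(\overline F)$ such that $qR_0$ is the class of $\frak d-q(P_0)$. The point $P=P_0+R_0$ then satisfies $q(P)\sim\frak d$. Since $\frak d$ is $\Gamma$-invariant we also have $q(\sigma P)\sim\frak d$, and so
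$$P-\sigma P\in E[q]\qquad\text{for every $\sigma\in\Gamma$.}$$
If $\Gamma$ acts non-trivially on $E[p]$, then $C(K)$ is non-empty by Lemma 4.1 and Proposition 3.3.

Suppose that $\Gamma$ acts trivially on $E[p]$. Then it acts trivially on every $E[p^i]$, by induction on $i$. Indeed, if $R\in E(\overline F)$ and $\Gamma$ fixes $pR$, then $\sigma\mapsto R-\sigma R$ is a continuous homomorphism $\Gamma\rightarrow E[p]$, which is trivial by (2.1.1). Consequently $\sigma\mapsto P-\sigma P$ is a continuous homomorphism $\Gamma\rightarrow E[q]$. It too is trivial by (2.1.1), and hence $P\in C(K)$.\qed
\enddefinition

\definition{Remark 4.2} The preprint version of [9] also constructs extensions whose ramification survives every solvable base change, and curves which never become semi-stable over a solvable extension. Those results were published separately in [7], and they are neither used nor reproved here. They explain why one should not try to remove ramification altogether. In the argument above the arbitrarily small loss allowed in Proposition 1.2 is absorbed by the strict inequalities $|c_\sigma|<1$.
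\enddefinition

\Refs
\ref\no 1\by J. Ax\paper Zeros of polynomials over local fields---the Galois action\jour J. Algebra\vol 15\yr 1970\pages 417--428\endref

\ref\no 2\by M.~\c{C}iperiani and A.~Wiles\paper Solvable points on genus one curves\jour Duke Math. J.\vol 142\yr 2008\pages 381--464\endref

\ref\no 3\by J. Coates and R. Greenberg\paper Kummer theory for abelian varieties over local fields\jour Invent. Math.\vol 124\yr 1996\pages 129--174\endref

\ref\no 4\by A. Ducros\paper Toute forme mod\'er\'ement ramifi\'ee d'un polydisque ouvert est triviale\jour Math. Z.\vol 273\yr 2013\finalinfo arXiv:1106.0135\endref

\ref\no 5\by O. Gabber and L. Ramero\book Almost ring theory\bookinfo Lecture Notes in Math. 1800\publ Springer\publaddr Berlin\yr 2003\endref

\ref\no 6\by S. Lang\book Algebra\bookinfo GTM 211, revised third edition\publ Springer\publaddr New York\yr 2002\endref

\ref\no 7\by A. P\'al\paper Curves which do not become semi-stable after any solvable extension\jour Rend. Semin. Mat. Univ. Padova\vol 129\yr 2013\pages 265--276\endref

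\ref\no 8\by A. P\'al\paper Solvable points on projective algebraic curves\jour Canad. J. Math.\vol 56\yr 2004\pages 612--637\endref

\ref\no 9\by A. P\'al\paper Solvable points on genus-one curves over local fields\jour J. Inst. Math. Jussieu\vol 12\yr 2013\finalinfo preprint version arXiv:1202.2548\endref

\ref\no 10\by J. H. Silverman\book The arithmetic of elliptic curves\bookinfo GTM 106, second edition\publ Springer\publaddr Dordrecht\yr 2009\endref

\ref\no 11\by J. Tate\paper $p$-divisible groups\inbook Proceedings of a conference on local fields (Driebergen, 1966)\publ Springer\publaddr Berlin\yr 1967\pages 158--183\endref

\ref\no 12\by M. Temkin\paper Inseparable local uniformization\jour J. Algebra\vol 373\yr 2013\pages 65--119\finalinfo numbering as in arXiv:0804.1554\endref
\endRefs
\enddocument
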